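\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\an}{\mathrm{an}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\unr}{\mathrm{nr}}
\DeclareMathOperator{\RigDA}{RigDA}
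\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\df}{def}

\begin{document}
\title[The $p$-adic weight-monodromy conjecture and abelian varieties]{On the $p$-adic weight-monodromy conjecture for subvarieties of toric bundles over abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $p$-adic weight-monodromy conjecture for smooth set-theoretic complete intersections in projective toric bundles over abelian varieties of arbitrary reduction. We also remove the complete intersection hypothesis at the price of a twist: for every smooth projective variety that is finite over an abelian variety, the conjecture holds for a density one set of torsion characters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $p$ be a prime, $C$ the completion of an algebraic closure of $\Q_p$, and $\Q_p^\unr\subset C$ the maximal unramified extension of $\Q_p$. A smooth proper variety $Y$ over $C$ has Hyodo--Kato cohomology groups $H^i_\HK(Y)$. These are $(\varphi,N)$-modules: finite-dimensional $\Q_p^\unr$-vector spaces with a semilinear Frobenius $\varphi$ and a nilpotent operator $N$ such that $N\varphi=p\varphi N$. If $Y$ comes from a finite extension of $\Q_p$, they are the modules that Fontaine's theory attaches to $p$-adic \'etale cohomology \cite{Bei}. One calls a $(\varphi,N)$-module \emph{quasi-pure of weight $i$} when, for each $j$, Frobenius has weight $i+j$ on the $j$-th graded piece of the filtration defined by $N$. The $p$-adic form of Deligne's weight-monodromy conjecture is the following.

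\begin{conj}[\cite{Jan}]\label{conj}
If $Y$ is smooth and proper over a finite extension of $\Q_p$, then $H^i_\HK(Y_C)$ is quasi-pure of weight $i$ for all $i$.
\end{conj}

Its analogue in characteristic $p$ is a theorem of Crew \cite{Crew} and Lazda--P\'al \cite{LP}. In mixed characteristic it is known for curves and surfaces \cite{Mok}, for $p$-adically uniformized varieties \cite{dS,Ito}, for hyper-K\"ahler varieties \cite{IZ}, and for semistable varieties whose log special fiber lifts to characteristic zero together with its strata \cite{Nak}.

The results closest to ours use tilting. Scholze \cite{Sch} proved the $\ell$-adic conjecture for set-theoretic complete intersections in smooth projective toric varieties, and Wear \cite{Wear} proved it for complete intersections in abelian varieties. Binda, Kato and Vezzani \cite[Theorem 1.2]{BKV} proved Conjecture \ref{conj} for \emph{scheme-theoretic} complete intersections in smooth projective toric varieties. Our first result extends their theorem. By a \emph{projective toric bundle} over a variety $A$ we mean the bundle $X\to A$ associated with a torsor under a torus and a projective toric variety for that torus.

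\begin{thm}[Theorem \ref{thm:main}]\label{introA}
Let $X$ be a projective toric bundle over an abelian variety over $C$. Let $Y$ be a connected component, with its reduced structure, of the intersection of $c$ effective Cartier divisors of $X$. If $Y$ is smooth of codimension $c$, then $H^i_\HK(Y)$ is quasi-pure of weight $i$ for all $i$.
\end{thm}

There is no assumption on the reduction of the abelian variety, and the divisors need not be ample, reduced or transversal. When the abelian variety is a point, the theorem removes the scheme-theoretic hypothesis of \cite{BKV}. When the toric fiber is a point, it is the $p$-adic counterpart of Wear's theorem. The intermediate cases include toric compactifications of semi-abelian varieties as ambient spaces. They cover, for instance, smooth spectral covers of abelian varieties and smooth Weierstrass fibrations over them.

Our second result assumes nothing about equations. Let $Y$ be a smooth projective variety with a finite morphism to an abelian variety $A$ of dimension $g$, for example any smooth subvariety of $A$. Let $Y_m\to Y$ be the pullback of multiplication by $m$. For a character $\chi\colon A[m]\to\bar\Q_p^\times$, let $H^i_\HK(Y,\chi)\subset H^i_\HK(Y_m)$ be the isotypic summand of the irreducible $\Q_p$-representation of $A[m]$ containing $\chi$.

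\begin{thm}[Theorem \ref{thm:twist}]\label{introB}
There is a constant $\kappa$, depending only on $Y\to A$, with the following property. For every $m$, and for all but at most $\kappa m^{2g-2}$ of the $m^{2g}$ characters $\chi$ of $A[m]$, the module $H^i_\HK(Y,\chi)$ is quasi-pure of weight $i$ for all $i$.
\end{thm}

\subsection{Review of the toric case}
The proofs in \cite{Sch,BKV} have three steps. One replaces $Y$ by a tubular neighborhood with the same cohomology. One finds, by approximating the equations of $Y$, a projective variety $Z$ of characteristic $p$ and of the same dimension in the tilt of this neighborhood. Finally, one shows that the cohomology of $Y$ is a direct summand of that of an alteration of $Z$. In the $p$-adic case, the passage between the two characteristics is made with rigid analytic motives. We keep this plan and modify each step.

\subsection{Neighborhoods and tilts}
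The scheme-theoretic hypothesis of \cite{BKV} comes from their motivic tubular neighborhood theorem, which needs a smooth family. In Section \ref{sec:mot} we use cohomological motives and take the colimit over all neighborhoods. The continuity theorem of \cite{AGV} then applies to any closed subscheme, as well as to infinite towers of isogenies.

In Sections \ref{sec:approx} and \ref{sec:ab} we tilt the ambient space. An equation on a toric bundle has coefficients in many line bundles on the base. These are in general not proportional to one another, and some are only nef. We therefore tilt finitely many line bundles at once, in such a way that all their nef combinations become globally generated.

\subsection{Beyond complete intersections}
In Section \ref{sec:ci} we localize the last step: it is enough that the equations cut out a scheme of the expected dimension along an open subset. In Section \ref{sec:twist} we realize a bundle over any smooth affine variety as such an open subset. This bounds the failure of the conjecture for any smooth projective variety by the Betti numbers of an ample divisor. The varieties $Y_m$ have comparatively small ample divisors, and Theorem \ref{introB} follows.

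\subsection{Remarks on the results}
We do not prove Conjecture \ref{conj} in general. The bound just mentioned leaves an error term coming from the divisor, and Theorem \ref{introB} does not say which characters are exceptional. In particular it gives nothing for $\chi=1$. The proofs are motivic and also apply to $\ell$-adic cohomology (Remark \ref{rmk:ell}).

\section{Cohomological motives and the Hyodo--Kato realization}\label{sec:mot}
Let $C^\flat$ be the tilt of $C$. We fix a homomorphism $\Q\to C^{\flat\times}$, $a\mapsto t^a$, with $t^\sharp=p$. We put $p^a=(t^a)^\sharp$ and normalize the absolute values by $|t|=|p|$. Radii and precisions are always taken in $|C^\times|$. Let $\bar F$ be the algebraic closure of $F=\F_p(\!(t)\!)$ in $C^\flat$; it is dense in $C^\flat$.

\subsection{Cohomological motives}
Let $\RigDA(S)$ be the category of \'etale rigid analytic motives with rational coefficients \cite{AGV}. Our spaces $S$ are rigid analytic varieties, possibly singular, or perfectoid spaces of finite Krull dimension, or relative discs over these. If $f\colon S\to\Spa C$ is the structure map, we put $h(S)=f_*1\in\RigDA(C)$. This is a commutative algebra, contravariant in $S$. For $S_1\to S$ we let $h(S,S_1)$ be the fiber of $h(S)\to h(S_1)$. The same notation is used over $C^\flat$.

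We write $S\sim\varprojlim S_\alpha$ if $|S|\to\varprojlim|S_\alpha|$ is a homeomorphism and, at each point of $S$, the union of the residue fields of its images is dense in its residue field.

\begin{prop}\label{prop:h}
\begin{enumerate}
\item We have $h(S\times\B^1)\cong h(S)$. If $S=S_0\cup S_1$ is an open cover, then $h(S,S_1)\cong h(S_0,S_0\cap S_1)$.
\item If $S\sim\varprojlim S_\alpha$ is a cofiltered limit and all spaces are qcqs, then $h(S)\cong\varinjlim h(S_\alpha)$.
\item If $S$ is perfectoid over $C^\flat$ with untilt $S^\sharp$, the equivalence $\RigDA(C^\flat)\cong\RigDA(C)$ takes the algebra $h(S)$ to $h(S^\sharp)$, naturally in $S$.
\item If $Y$ is a projective scheme and $U\subset Y$ is open, then $h(Y^\an,(Y\setminus U)^\an)$ is the analytification of the algebraic cohomological motive of $U$ with compact support. In particular it is compact.
\end{enumerate}
\end{prop}
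\begin{proof}
Part (1) is homotopy invariance and descent. In (2), the category $\RigDA(S)$ is the colimit of the compactly generated categories $\RigDA(S_\alpha)$ along functors preserving compact objects \cite[Theorem 2.8.15]{AGV}. So for a compact motive $M$ over the base field, the mapping spectrum from $M_S$ to $1$ is the colimit of those from $M_{S_\alpha}$ to $1$. The claim follows by adjunction. For (3), there are monoidal equivalences $\RigDA(S)\cong\RigDA(S^\sharp)$ compatible with pullbacks \cite[Theorem 5.13]{LBV}, hence with their right adjoints. Part (4) holds because analytification commutes with projective direct images \cite[\S\S2.2 and 4.6]{AGV}.
\end{proof}

Part (2) applies to any closed subscheme $Y$ of a projective variety $X$, since $Y^\an$ is the limit, in the above sense, of its quasi-compact open neighborhoods in $X^\an$.

\subsection{The realization}
The Hyodo--Kato realization $R\Gamma_\HK$ of \cite[\S3.1]{BKV} is contravariant, and it is monoidal on the compact objects of $\RigDA(C)$, which are the dualizable ones. For compact $M$ we put $H^i(M)=H^iR\Gamma_\HK(M^\vee)$, and we extend this functor to all motives by filtered colimits. We write $H^i(S)$ and $H^i(S,S_1)$ for its values on $h(S)$ and $h(S,S_1)$, after untilting if $S$ lies over $C^\flat$. We omit the analytification from the notation, and we write $H^i_c(U)$ in the situation of Proposition \ref{prop:h}(4).

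For $Y$ smooth and proper over $C$ we have $H^i(Y)=H^i_\HK(Y)$, and its dimension is the Betti number $b_i(Y)$. On algebraic varieties over $C$ or $C^\flat$, the theory has Poincar\'e duality and cycle classes \cite[\S3.2]{BKV}. Our input from characteristic $p$ is the following consequence of \cite{Crew,LP}.

\begin{thm}[{\cite[Proposition 5.3]{BKV}}]\label{thm:charp}
If $Z$ is smooth and proper over $\bar F$, then $H^i(Z_{C^\flat})$ is quasi-pure of weight $i$.
\end{thm}

\section{Approximation of sections}\label{sec:approx}
\subsection{Perfect towers}
\begin{dfn}
A \emph{perfect tower} is a sequence $\cdots\to Z_1\to Z_0$ of finite surjective morphisms of integral projective $\bar F$-schemes such that, for each $k$, some $Z_{k'}\to Z_k$ factors through the relative Frobenius $Z_k^{(1/p)}\to Z_k$.
\end{dfn}

We also write $Z_k$ for the associated rigid space over $C^\flat$. For an affinoid $U\subset Z_0$, the completion of $\varinjlim\mcO(U\times_{Z_0}Z_k)$ for the supremum norm is a perfect Banach algebra. These algebras glue to a perfectoid space $Z_\infty\sim\varprojlim Z_k$.

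Let $L$ be a line bundle on $Z_0$. A section of $L$ on $Z_\infty$ is \emph{algebraic} if it comes from a global section on some $Z_{k,C^\flat}$. The $p^m$-th root of an algebraic section of $L^{p^m}$ is algebraic. Applying $\sharp$ to transition functions gives a line bundle $L^\sharp$ on $Z_\infty^\sharp$, and each section $g$ of $L$ gives a section $g^\sharp$ of $L^\sharp$. All our metrics come from formal models, so they have local generators of norm one. A metric on $L$ induces one on $L^\sharp$ with $|g^\sharp|=|g|$. We write $|\cdot|$ for pointwise norms and $\|\cdot\|$ for supremum norms. Since $\sharp$ is multiplicative, and additive modulo $p$ on integral elements, we have
\begin{equation}\label{eq:sharp}
|(g+b)^\sharp-g^\sharp|\le\max(|b|,|p||g|).
\end{equation}

Suppose that $L$ is generated by sections $s_0,\dots,s_r$, and give it the metric for which $\max_i|s_i|=1$. Let $\mc U$ be a finite affinoid cover of $Z_0$ on each member of which some $|s_i|$ is identically $1$. Let $\mc C^\bullet$ be the \v Cech complex of $L$ for the pullback of $\mc U$ to $Z_\infty$. The next lemma is the usual device of improving a constant by Frobenius, as in \cite[\S6]{Sch}.

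\begin{lemma}\label{lem:cech}
If $a\in\mc C^q$ and $\|da\|<\rho$, there is a cocycle $z$, defined on some $Z_k$, with $\|a-z\|<\rho$.
\end{lemma}
\begin{proof}
By density we may assume that $a$ is defined on some $Z_k$. Let $V$ be the unit disc bundle of $L^{-1}$ on $Z_k$. It is reduced, and the $s_i$ define a projective morphism $V\to\B^{r+1}$. The \v Cech complex of $\mcO_V$ for the pullback of $\mc U$ is the completed orthogonal sum, over $e\ge0$, of the \v Cech complexes of $L^e$ on $Z_k$. By Kiehl's theorem \cite{Kie} its cohomology groups are finite $\mcO(\B^{r+1})$-modules, so its differentials have closed image. The open mapping theorem gives a constant $\kappa$, independent of $e$, such that each coboundary $b$ with values in $L^e$ has a primitive of norm at most $\kappa\|b\|$.

Take $e=p^m$ and $b=d(a^{p^m})=(da)^{p^m}$, and let $a_m$ be such a primitive. Then $z=a-a_m^{1/p^m}$ is a cocycle defined at finite level, and $\|a-z\|\le\kappa^{1/p^m}\|da\|$. This is less than $\rho$ for large $m$.
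\end{proof}

\begin{prop}\label{prop:dense}
If $L$ is globally generated, the sections $g^\sharp$ with $g$ algebraic span a dense $C$-subspace of $H^0(Z_\infty^\sharp,L^\sharp)$.
\end{prop}
\begin{proof}
The map $\sharp$ identifies the unit ball of $\mc C^\bullet$ modulo $t$ with the unit ball of the \v Cech complex of $L^\sharp$ modulo $p$. Let $f$ be a section of $L^\sharp$ with $\|f\|\le1$. Choose $a\in\mc C^0$ with $\|f-a^\sharp\|\le|p|$. Then $\|da\|\le|p|$, so Lemma \ref{lem:cech} gives an algebraic section $g$ with $\|a-g\|<|p|^{1/2}$. By \eqref{eq:sharp}, $\|f-g^\sharp\|\le|p|^{1/2}$. Now repeat with $(f-g^\sharp)/p^{1/2}$.
\end{proof}

\begin{prop}\label{prop:trivial}
Suppose that $\varinjlim H^1(Z_k,\mcO)=0$. Let $P$ be a line bundle on $Z_\infty^\sharp$ given by a cocycle $u$ with $\|u-1\|<1$, on a cover induced by a finite affinoid cover of some $Z_k$. Then $P$ is trivial.
\end{prop}
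\begin{proof}
We may assume $k=0$, and we take $L=\mcO$ above. We first claim that if $a\in\mc C^1$ has $\|a\|<1$ and $\|da\|<\rho<1$, there is $b\in\mc C^0$ with $\|b\|<1$ and $\|a-db\|<\rho$. Indeed, Lemma \ref{lem:cech} gives a cocycle $z$ of finite level with $\|a-z\|<\rho$, so $\|z\|<1$. By hypothesis $z=db$ for some $b$. By the lemma again, we can change $b$ by a cocycle so that $\|b\|<1$.

Fix $\theta_0$ with $\max(|p|,\|u-1\|)\le\theta_0<1$, and suppose that $\|u-1\|\le\theta\le\theta_0$. Choose $\lambda\in C$ with $|\lambda|=\theta\theta_0^{-1/4}\le\theta_0^{3/4}$, and write $u=1+\lambda w$. Then $\|w\|<1$, and the cocycle relation gives $\|dw\|\le|\lambda|\|w\|^2\le\theta_0$. Choose $a\in\mc C^1$ with $\|w-a^\sharp\|\le|p|$, and apply the claim with $\rho=\theta_0^{3/4}$. Dividing $u$ by the coboundary of $1+\lambda b^\sharp$ gives a cocycle $u_1$ with
\[
\|u_1-1\|\le|\lambda|\max(\rho,|\lambda|)\le\theta\theta_0^{1/2}.
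\]
We iterate. The product of the successive cochains $1+\lambda b^\sharp$ converges and trivializes $P$.
\end{proof}

\subsection{Tilting towers}
\begin{dfn}
Let $X$ be an integral projective variety over $C$. A \emph{tilting tower} for $X$ is a perfect tower $(X'_k)$ with $\dim X'_k=\dim X$, together with a morphism $\pi\colon X_\infty'^\sharp\to X^\an$ that is surjective on $C$-points. A line bundle $L$ on $X$ is \emph{approximable} if there are a line bundle $L'$ on $X'_0$, called its \emph{tilt}, and an isomorphism $\pi^*L\cong L'^\sharp$ under which $\pi^*H^0(X,L)$ lies in the closed $C$-span of the sections $g^\sharp$ with $g$ algebraic.
\end{dfn}

\begin{lemma}\label{lem:approx}
Let $f$ be a section of an approximable line bundle $L$. Fix a metric on $L'$ and $\varepsilon>0$. There is an algebraic section $f'$ of $L'$ such that, everywhere on $X_\infty'^\sharp$,
\begin{equation}\label{eq:approx}
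|\pi^*f-f'^\sharp|\le|p|^{1/2}\max(|\pi^*f|,\varepsilon).
\end{equation}
This inequality persists if $f'$ is changed by a section of norm at most $|p|^{1/2}\varepsilon$. If $y'\in X'_\infty(C^\flat)$ and $f(\pi(y'))=0$, we may choose $f'$ with $f'(y')=0$.
\end{lemma}
\begin{proof}
The inequality \eqref{eq:approx} implies $|f'|\le\max(|\pi^*f|,\varepsilon)$, so its persistence follows from \eqref{eq:sharp}. It is also unaffected by changing $\pi^*f$ by a section of norm at most $|p|^{1/2}\varepsilon$. We may thus replace $\pi^*f$ by a finite sum $\sum c_jg_j^\sharp$ with $g_j$ algebraic. After rescaling by powers of $t$ and $p$, we may assume that $\|g_j\|\le1$ and $|c_j|\le1$.

Apply Scholze's approximation lemma \cite[Lemma 6.5]{Sch} to the linear form $\Phi=\sum c_jT_j$. It gives $\Psi\in\mcO_{C^\flat}\langle T_j^{1/p^\infty}\rangle$, homogeneous of degree one, with
\[
|\Phi-\Psi^\sharp|\le|p|^{1/2}\max(|\Phi|,\varepsilon)
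\]
on the perfectoid unit polydisc. By homogeneity, substituting $g_j$ for $T_j$ in $\Psi$ gives a section of $L'$, and it satisfies \eqref{eq:approx}. Truncating $\Psi$ to a sufficiently long finite sum makes this section algebraic.

For the last assertion, there is nothing to prove if all algebraic sections of $L'$ vanish at $y'$. Otherwise fix one, say $g$, with $\|g\|\le1$ and $\mu=|g(y')|>0$. Construct $f'$ with $\varepsilon\mu$ in place of $\varepsilon$. Then $|f'(y')|\le|p|^{1/2}\varepsilon\mu$, and $f'-\frac{f'(y')}{g(y')}g$ has the required properties.
\end{proof}

\section{Tilting toric bundles over abelian varieties}\label{sec:ab}
\subsection{Abelian varieties}
The limit of an abelian variety along multiplication by $p$ is perfectoid \cite{BGH}, and Wear \cite{Wear} related its tilt to an abelian variety of characteristic $p$. Line bundles on such limits are also studied in \cite{Heu}. We use the formal models of \cite{BGH,Wear}. We give the construction in full because we need to follow several line bundles at the same time, including nef ones.

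Let $A$ be an abelian variety over $C$. By Raynaud's uniformization \cite[\S1]{BL} we have $A^\an=G/M$, with the following notation. There is an extension
\[
0\to\mf T\to\mf G\to\mf B\to0
\]
of a formal abelian scheme over $\mcO_C$ by the formal completion of a split torus $\T$. The group $G$ is $\mf G_\eta\times^{\mf T_\eta}\T^\an$, and $M\subset G(C)$ is a lattice. Let $\Lambda$ be the cocharacter group of $\T$. The elements $p^a$ give a splitting $G(C)=\mf G(\mcO_C)\times\Lambda_\Q$. We regard $M$ as a lattice in $\Lambda_\Q$, embedded in $G(C)$ as the graph of a homomorphism $e\colon M\to\mf G(\mcO_C)$.

\begin{cons}\label{cons}
Reduce $\mf T,\mf G,\mf B$ and $e$ to the residue field $\bar\F_p$, and extend scalars along $\bar\F_p\subset\mcO_{C^\flat}$ to obtain $\mf T',\mf G',\mf B'$ and $e'$. Using $t^a$ in place of $p^a$, we get a proper rigid group $A'=G'/M$ of dimension $\dim A$, defined over a finite extension of $F$.

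A \emph{chart} is an affine open $\mf U\subset\mf B$ with a trivialization of the torsor $\mf G$. Over it, a \emph{monomial} is a function $p^aux^\xi$ on $G$, with $a\in\Q$, $u\in\mcO(\mf U)^\times$ and $\xi$ a character of $\T$. Its \emph{reduction} is the function $t^a\bar ux^\xi$ on the corresponding part of $G'$, where $\bar u$ is the reduction of $u$ to $\bar\F_p$. Reduction is multiplicative. Changes of chart and translations by $M$ preserve monomials and commute with reduction.

Let $L$ be a line bundle on $A$. By \cite[\S6]{BL}, its pullback to $G$ comes from a formal line bundle $\mf L$ on $\mf B$. In formal local trivializations, the descent isomorphism attached to $m\in M$ is a monomial, whose character we denote by $\lambda(m)$. Reducing $\mf L$ and these monomials preserves the cocycle conditions. We obtain a line bundle $L'$ on $A'$, again defined over a finite extension of $F$. It depends on the chosen description of $L$. For a tensor product we always use the product description, so that $(L_1\otimes L_2)'=L_1'\otimes L_2'$.
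\end{cons}

\begin{lemma}\label{lem:nef}
The group $A'$ is an abelian variety over $\bar F$. If $L$ is ample, resp.\ nef, then so is $L'$.
\end{lemma}
\begin{proof}
By \cite[Theorem 6.13]{BL}, a line bundle described in this way is ample if and only if $\mf L$ is ample and the bilinear form on $M$ obtained by pairing $\lambda(m)$ with $m'$ is positive definite, with the appropriate sign convention. Ampleness of $\mf L$ can be tested on the special fiber, and the forms for $L$ and $L'$ are equal. This proves the ample case, and the algebraicity of $A'$ and of all $L'$. If $L$ is nef and $H$ is ample, then $L^a\otimes H$ is ample for all $a\ge0$. Hence so is $L'^a\otimes H'$, and $L'$ is nef.
\end{proof}

Let $A'_k=A'$, with transition maps such that $A'_k\to A'_0$ is $[k!]$. Since $[p]$ factors through Frobenius and kills $H^1(A',\mcO)$, this is a perfect tower to which Proposition \ref{prop:trivial} applies.

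\begin{lemma}\label{lem:pi}
There is a morphism $\pi\colon A_\infty'^\sharp\to A^\an$, surjective on $C$-points, such that $\pi^*L\cong L'^\sharp$ for every $L$.
\end{lemma}
\begin{proof}
The rings $\mcO_C/p^\delta=\mcO_{C^\flat}/t^\delta$, for $0<\delta\le1$, have colimit $\bar\F_p$ as $\delta\to0$. By finite presentation there is a $\delta$ such that $(\mf T,\mf G,\mf B,e)$ modulo $p^\delta$ is isomorphic to $(\mf T',\mf G',\mf B',e')$ modulo $t^\delta$, by an isomorphism that is the identity over $\bar\F_p$. We may assume that it respects a fixed finite covering set of charts.

Let $\Sigma$ be an $M$-invariant decomposition of $\Lambda_\R$ into rational polytopes. We take the cells so small that each is disjoint from its nontrivial translates, and that the members of a fixed basis of characters vary by less than $\delta$ on each cell. Let $\mf P_\Sigma$ be the associated toric formal scheme. Its ring of functions over a cell $\sigma$ is the completed $\mcO_C$-span of the $p^ax^\xi$ with $a+\xi\ge0$ on $\sigma$. Put
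\[
\mf A_j=(\mf G\times^{\mf T}\mf P_{p^{-j}\Sigma})/M,
\]
where $m\in M$ acts by $e(m)$ on $\mf G$ and by translation on the cells. This is a flat formal model of $A^\an$ with reduced special fiber, and $[p]$ extends to a finite morphism $\mf A_{j+1}\to\mf A_j$. Define $\mf A'_j$ in the same way. The toric factors agree modulo $p$ and $t$. Hence the tower $(\mf A_j)$ modulo $p^\delta$ is isomorphic to the tower $(\mf A'_j)$ modulo $t^\delta$, with the same $\delta$ for all $j$.

Take an affine open of $\mf A_0$. Let $R$ be the completed colimit of the rings of functions on its preimages in the $\mf A_j$, and define $R'$ likewise. Then $R/p^\delta\cong R'/t^\delta$. The ring $R'$ is perfect: $[p]$ factors through Frobenius on the generic fiber, and the functions on an affine open of $\mf A'_j$ are exactly the power-bounded functions on its generic fiber, because the special fiber is reduced. Thus $R'=\varprojlim_{x\mapsto x^p}R/p^\delta$. Fontaine's map
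\[
W(R')\otimes_{W(\mcO_{C^\flat})}\mcO_C\to R
\]
is an isomorphism modulo $p^\delta$. Both sides are complete and $p$-torsion free, so it is an isomorphism. These isomorphisms glue, and identify the untilt of $\varprojlim_{[p]}A'$ with $\varprojlim_{[p]}A$. The space $A'_\infty$ maps onto $\varprojlim_{[p]}A'$. Untilting this map and projecting to $A$ gives $\pi$, which is surjective on $C$-points.

Now cover $A^\an$ by the affinoids lying over one cell and one chart, and cover $A'$ correspondingly. We claim that on these sets each monomial $w$, with reduction $w'$, satisfies $\|\pi^*w/w'^\sharp-1\|<1$. This condition is multiplicative in $w$. It is clear for $p^a$. It holds for $u\in\mcO(\mf U)^\times$, as $u$ and $\bar u^\sharp$ are units of $R$ with the same reduction. For a basis character $\xi$, choose $a$ so that $w=p^ax^\xi$ has supremum norm one. Then $|\pi^*w-w'^\sharp|\le|p^\delta|$, while $\inf|w|>|p^\delta|$ by the choice of $\Sigma$. This proves the claim.

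After refining the charts, $L$ has monomial transition functions on this cover, and their reductions are transition functions of $L'$. So $\pi^*L\otimes(L'^\sharp)^{-1}$ is trivial by Proposition \ref{prop:trivial}.
\end{proof}

A nef line bundle on $A'$ need not have sections. We correct this by discarding the antisymmetric part of $L'$.

\begin{prop}\label{prop:ab}
Let $L_1,\dots,L_s$ be line bundles on $A$, and write $L^a=\bigotimes L_i^{a_i}$ for $a\in\Z^s$. There are a tilting tower for $A$, line bundles $L''_i$ on its first term, and isomorphisms $\pi^*L_i\cong L_i''^\sharp$, such that $L''^a$ is globally generated whenever $L^a$ is nef, and ample whenever $L^a$ is ample.
\end{prop}
\begin{proof}
For $n=k!$ with $k\ge2$, the pullback of $L'_i$ to $A'_k$ is
\[
[n]^*L'_i\cong(L'_i\otimes[-1]^*L'_i)^{n^2/2}\otimes P_i^{n/2},\qquad P_i=L'_i\otimes[-1]^*L_i'^{-1}\in\Pic^0(A').
\]
The $P_i$ are points of the dual abelian variety over a finite extension of $F$. These points form a profinite group, so $P_i^{n/2}$ tends to $0$ as $k\to\infty$. Fix a finite affinoid cover of $A'$. On each member $U$, extend the unit section of the Poincar\'e bundle from $U\times\{0\}$ to a trivialization on $U\times\Delta$, with $\Delta$ a neighborhood of $0$. The resulting cocycle equals $1$ over $0$. So every line bundle close enough to $0$ has a cocycle $u$ with $\|u-1\|<1$, and then $\|u^\sharp-1\|<1$ too. By Proposition \ref{prop:trivial}, for large $k$ the bundles $P_i^{n/2}$ on $A'_k$ have trivial $\sharp$. We start the tower at such a $k$ and put $L''_i=(L'_i\otimes[-1]^*L'_i)^{n^2/2}$.

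The assertion on ampleness follows from Lemma \ref{lem:nef}. If $L^a$ is nef, so is $L'^a$. A nef line bundle on an abelian variety has the form $q^*H\otimes P$, with $q$ the projection to a quotient abelian variety, $H$ ample and $P\in\Pic^0$. Hence $L''^a\cong q^*(H\otimes[-1]^*H)^{n^2/2}$, which is globally generated since $n^2/2\ge2$.
\end{proof}

\subsection{Toric bundles}
\begin{cor}\label{cor:tower}
Let $X$ be a projective toric bundle over an abelian variety $A$ over $C$, and let $L_1,\dots,L_c$ be line bundles on $X$. There is a tilting tower for $X$ in which the $L_i$ are approximable, and in which some very ample line bundle $H$ is approximable with ample tilt.
\end{cor}
\begin{proof}
A basis of the character group of the torus identifies the torsor with a tuple of line bundles on $A$. For a character $\xi$, let $E_\xi$ be the corresponding product of their powers. Then $X$ is glued from the schemes $\Spec_A\bigoplus_{\xi\in\sigma^\vee}E_\xi$, where $\sigma$ runs through the fan of the fiber. The Picard group of the torsor is a quotient of $\Pic A$. Hence every line bundle on $X$ has the form $J(D)$, with $J\in\Pic A$ and $D$ an invariant Cartier divisor of the fiber. Its space of sections is
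\begin{equation}\label{eq:sections}
H^0(X,J(D))=\bigoplus_{\xi}H^0(A,J\otimes E_\xi)\,x^\xi,
\end{equation}
where $\xi$ runs through the lattice points of the polytope of $D$, and $x^\xi$ is the tautological section of $E_\xi^{-1}(D)$.

Write $L_i=J_i(D_i)$. Apply Proposition \ref{prop:ab} to the $J_i$, an ample line bundle $J_0$, and the line bundles defining the torsor. The bundles $E''_\xi$ define a toric bundle $X'$ over $A'_0$ with the same fan. The varieties $X'_k=(X'\times_{A'_0}A'_k)^{(1/p^k)}$ form a perfect tower. On the part of $X'_\infty$ belonging to a cone $\sigma$, there is a tautological multiplicative family of maps $E''_\xi\to\mcO$, for $\xi\in\sigma^\vee$. Applying $\sharp$ gives a multiplicative family $\pi^*E_\xi\to\mcO$, that is, a morphism to the corresponding part of $X^\an$. These morphisms glue to $\pi\colon X_\infty'^\sharp\to X^\an$. It is surjective on $C$-points because this is true over $A$ and $\sharp\colon C^{\flat\times}\to C^\times$ is surjective.

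If $J$ is a product of the chosen line bundles, then by construction $\pi^*J(D)\cong J''(D)^\sharp$, and $\pi^*x^\xi$ is the $\sharp$ of the analogous section on $X'$. If the $\xi$-summand of \eqref{eq:sections} is nonzero, then $J\otimes E_\xi$ is effective on an abelian variety, hence nef. So $J''\otimes E''_\xi$ is globally generated. By Proposition \ref{prop:dense}, the pullback of this summand lies in the closed span of the $g^\sharp$ with $g$ algebraic. Thus $J(D)$ is approximable. Finally, if $D$ is ample on the fiber and $a$ is large, both $J_0^a(D)$ and $J_0''^a(D)$ are ample. We take for $H$ a high power of the first.
\end{proof}

\section{The $p$-adic weight-monodromy for set-theoretic complete intersections}\label{sec:ci}
In the next statement, $Y$ may be singular and may have components of excess dimension.

\begin{thm}\label{thm:dom}
Let $X$ be a projective toric bundle over an abelian variety over $C$. Let $Y\subset X$ be the zero scheme of sections $f_1,\dots,f_c$ of line bundles $L_1,\dots,L_c$, and let $U\subset Y$ be a nonempty open subset of pure dimension $n=\dim X-c\ge1$. Then there are a smooth connected projective variety $Z$ of dimension $n$ over $\bar F$ and a multiplicative map of graded $(\varphi,N)$-modules
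\[
\alpha\colon H^*(Y)\to H^*(Z_{C^\flat})
\]
such that the composite $H^{2n}_c(U)\to H^{2n}(Y)\to H^{2n}(Z_{C^\flat})$ is nonzero.
\end{thm}
\begin{proof}
Take $(X'_k)$, $\pi$ and $H$ from Corollary \ref{cor:tower}. Choose metrics on the $L_i$, on $H$ and on their tilts. The two resulting metrics on each pullback to $X_\infty'^\sharp$ differ by bounded factors. The sets $T(\varepsilon)=\{|f_i|\le\varepsilon\text{ for all }i\}$ form a fundamental system of neighborhoods of $Y^\an$ in $X^\an$.

\emph{Step 1: a localized class.} Choose $y\in U(C)$ and sections $s_0,\dots,s_n$ of $H$ such that $s_0(y)\ne0$ and $y$ is an isolated point of $Y\cap\{s_1=\dots=s_n=0\}$. For small $\eta$ we have a decomposition into quasi-compact opens
\[
T(\eta)\cap\{|s_j|\le\eta\text{ for }1\le j\le n\}=\Omega_0\sqcup\Omega_1,
\]
where $\Omega_0$ contains $y$ and meets neither $Y\setminus U$ nor $\{s_0=0\}$. For $\varepsilon\le\eta$ put
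\[
T=T(\varepsilon),\qquad T_0=T\cap\Omega_0,\qquad T_1=T\cap\Big(\Omega_1\cup\bigcup_{j\ge1}\{|s_j|\ge\eta\}\Big).
\]
Then $T=T_0\cup T_1$ and $Y\setminus U\subset T_1$. For some $\rho>0$ independent of $\varepsilon$, the sections $s_j$ define a map of pairs
\[
\psi=(s_0:\dots:s_n)\colon(T_0,T_0\cap T_1)\to(\PP^n,V),\qquad V=\{\max_{j\ge1}|x_j|\ge\rho|x_0|\}.
\]
As $V$ is a disc bundle over $\PP^{n-1}$, we have $H^{2n}(\PP^n,V)\cong H^{2n}(\PP^n)$. Pull back a generator to $H^{2n}(T_0,T_0\cap T_1)\cong H^{2n}(T,T_1)$, and let $\gamma$ be its image in $H^{2n}(T)$. This class is compatible with shrinking $\varepsilon$. Its restriction $\gamma_Y$ to $Y$ comes from $H^{2n}(Y,Y\setminus U)=H^{2n}_c(U)$. It therefore suffices to construct $\alpha$ with $\alpha(\gamma_Y)\ne0$.

By Proposition \ref{prop:h}, $H^*(Y)=\varinjlim H^*(T(\varepsilon))$, and this space is finite-dimensional. So for small $\varepsilon$ there is a multiplicative $(\varphi,N)$-equivariant map $H^*(Y)\to H^*(T)$ that sends $\gamma_Y$ to $\gamma$. We fix such an $\varepsilon$.

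\emph{Step 2: passage to characteristic $p$.} The tilts of $\pi^{-1}T$, $\pi^{-1}T_0$ and $\pi^{-1}T_1$ are quasi-compact opens of $X'_\infty$. For large $k$ they are the preimages of quasi-compact opens $W_k$, $W_{k,0}$ and $W_{k,1}$ of $X'_k$, with $W_k=W_{k,0}\cup W_{k,1}$. Proposition \ref{prop:h} gives $H^*(\pi^{-1}T)=\varinjlim H^*(W_k)$. For large $k$ we obtain a multiplicative $(\varphi,N)$-equivariant map $\alpha_k\colon H^*(Y)\to H^*(W_k)$.

Choose $y'\in X'_\infty(C^\flat)$ above $y$. Apply Lemma \ref{lem:approx} to each $s_j$, with a precision $\varepsilon_1$, to get algebraic sections $s'_j$. In the metric coming from the tilt of $H$, we take $\varepsilon_1$ smaller than $\rho|s_0(y')|$, than the infimum of $|s_0|$ on $\pi^{-1}T_0$, and than the infimum of $\max_{j\ge1}|s_j|$ on $\pi^{-1}(T_0\cap T_1)$. For $v\in\B^1$ put $s_j^v=s_j+v(s_j'^\sharp-s_j)$. By \eqref{eq:approx},
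\[
|s_0^v|=|s_0|\ \text{ on }\pi^{-1}T_0,\qquad\max_{j\ge1}|s_j^v|=\max_{j\ge1}|s_j|\ \text{ on }\pi^{-1}(T_0\cap T_1).
\]
Thus $\psi\circ\pi$ is $\B^1$-homotopic, as a map of pairs, to $(s_0'^\sharp:\dots:s_n'^\sharp)$. Moreover, if $V'\subset\PP^n_{C^\flat}$ is defined by the same inequality as $V$, then for large $k$ we have a map
\[
\psi'=(s'_0:\dots:s'_n)\colon(W_{k,0},W_{k,0}\cap W_{k,1})\to(\PP^n_{C^\flat},V').
\]
The section $s'_0$ does not vanish on $W_{k,0}$, and $\psi'(y')\notin V'$. Define $\gamma'\in H^{2n}(W_k)$ from $\psi'$ as $\gamma$ was defined from $\psi$.

The perfectoid projective spaces over $C$ and $C^\flat$ are the limits of $\PP^n$ along $(x_j)\mapsto(x_j^p)$. They are tilts of each other, and the preimages of $V$ and $V'$ correspond. Each transition map has degree $p^n$, so it is invertible on the relative groups $H^{2n}$. By Proposition \ref{prop:h}, this identifies the lines $H^{2n}(\PP^n,V)$ and $H^{2n}(\PP^n_{C^\flat},V')$. At infinite level, $\psi'$ lifts to the perfectoid projective space, and the untilt of this lift projects to $(s_0'^\sharp:\dots:s_n'^\sharp)$. Together with the homotopy, this shows that $\pi^*\gamma$ is a nonzero multiple of the image of $\gamma'$. After increasing $k$, the class $\alpha_k(\gamma_Y)$ is a nonzero multiple of $\gamma'$.

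\emph{Step 3: the variety $Z$.} Apply Lemma \ref{lem:approx} to the $f_i$, with a precision $\varepsilon_2$, to get algebraic sections $f'_i$ vanishing at $y'$. We increase $k$ so that they are defined on $X'_k$. At a common zero of the $f'_i$, the inequality \eqref{eq:approx} gives $|\pi^*f_i|\le\varepsilon_2$ for all $i$. So, for small $\varepsilon_2$, their common zero locus lies in $W_k$. This remains true after small changes of the $f'_i$.

The scheme of tuples $(z,g_1,\dots,g_c)$ with $z\in X'_k$, $g_i\in H^0(X'_k,L'_i)$ and $g_i(z)=0$ is of finite type over $\bar F$. Its $\bar F$-points are dense in its $C^\flat$-points. We may therefore assume that the $f'_i$ are defined over $\bar F$ and vanish at an $\bar F$-point $z\in W_{k,0}$ with $\psi'(z)\notin V'$. Their zero locus has dimension at least $n$ at $z$. Choose an integral closed subscheme $Z^0$ of it, of dimension $n$, defined over $\bar F$ and containing $z$. Let $Z\to Z^0$ be a smooth projective alteration \cite{dJ}. We define $\alpha$ as the composite of $\alpha_k$ with pullback along $Z_{C^\flat}\to W_k$.

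\emph{Step 4: nonvanishing.} Write $o=\psi'(z)=(1:a_1:\dots:a_n)$. The closed subscheme of $Z^0_{C^\flat}$ defined by the $n$ sections $s'_j-a_js'_0$ does not meet $W_{k,0}\cap W_{k,1}$, because $o\notin V'$. Its intersection $Q$ with $W_{k,0}$ is therefore a union of connected components, and so it is projective. The section $s'_0$ of an ample line bundle does not vanish on $Q$. Hence $Q$ is finite. It contains $z$.

The class of the point $o$ generates $H^{2n}(\PP^n_{C^\flat},V')$. By excision, the pullback of $\gamma'$ to $Z_{C^\flat}$ is thus, up to a nonzero scalar, the class of the part lying over $Q$ of the refined intersection of the divisors $s'_j-a_js'_0=0$. By the projection formula, the degree of this zero-cycle is $\deg(Z/Z^0)$ times the sum of the intersection multiplicities on $Z^0$ at the points of $Q$. These are isolated points of the intersection, so the multiplicities are positive \cite[Proposition 7.1]{Ful}. Hence $\alpha(\gamma_Y)\ne0$.
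\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a projective toric bundle over an abelian variety over $C$. Let $Y$ be a connected component, with its reduced structure, of the intersection of $c$ effective Cartier divisors of $X$. If $Y$ is smooth of codimension $c$, then $H^i_\HK(Y)$ is quasi-pure of weight $i$ for all $i$.
\end{thm}
\begin{proof}
We may assume $n=\dim Y\ge1$. Apply Theorem \ref{thm:dom} to the intersection of the divisors, with $U$ the given component. Motives do not see nilpotents, so we get a multiplicative map of $(\varphi,N)$-modules $\alpha\colon H^*(Y)\to H^*(Z_{C^\flat})$ that is nonzero, hence bijective, in degree $2n$. By Poincar\'e duality on $Y$, the map $\alpha$ is injective, and the orthogonal of $\alpha(H^{2n-i}(Y))$ is a $(\varphi,N)$-stable complement of $\alpha(H^i(Y))$ in $H^i(Z_{C^\flat})$. Direct summands of quasi-pure modules are quasi-pure, so we conclude by Theorem \ref{thm:charp}.
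\end{proof}

\begin{rmk}
Smoothness was used only through Poincar\'e duality. The conclusion also holds for singular $Y$ of pure codimension $c$, provided that $H^{2n}(Y)$ is a line and the cup product pairings into it are perfect.
\end{rmk}

\section{The $p$-adic weight-monodromy for almost all characters}\label{sec:twist}
\subsection{Smooth affine varieties}
A smooth affine variety need not be a scheme-theoretic complete intersection, because of its Chern classes. We split its tangent bundle by passing to a bundle with fiber $\mathrm{GL}_n/\T$, and we recover its cohomology as an anti-invariant part. This use of the Vandermonde class is borrowed from the comparison of a quotient by a reductive group with the quotient by its maximal torus \cite{ES,Mar}. For another application of Scholze's approximation to non-proper spaces, see \cite{HZ}.

\begin{prop}\label{prop:affine}
Let $U$ be a smooth connected affine variety of dimension $n\ge1$ over $C$. There is a map from $H^n_c(U)$ to a quasi-pure $(\varphi,N)$-module of weight $n$ whose kernel is contained in that of $H^n_c(U)\to H^n(U)$.
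\end{prop}
\begin{proof}
Let $\mc P$ be the $n$-th fiber power over $U$ of the bundle of lines in $T_U$. Let $\mc F\subset\mc P$ be the open subset of linearly independent $n$-tuples. It is smooth and connected of dimension $n+2d$, where $d=n(n-1)/2$. We have $\mc F=\mc G/\T$, where $\mc G$ is the frame bundle of $T_U$ and $\T\subset\mathrm{GL}_n$ is the diagonal torus.

We first show that Theorem \ref{thm:dom} applies to $\mc F$. The variety $\mc G$ is affine, so short exact sequences of $\T$-equivariant vector bundles on it split. Its tangent bundle is an extension of $\mcO\otimes C^n$ by $\mcO\otimes\mf{gl}_n$. It is therefore $\mcO\otimes W$ for a representation $W$ of $\T$. Choose an equivariant closed embedding of $\mc G$ in a representation $V$. The conormal bundle of $\mc G\subset V\times\{0\}\subset V\times W$ is then equivariantly isomorphic to $\mcO\otimes V^\vee$. Lift a basis of eigenvectors to semi-invariant functions $f_1,\dots,f_c$ on $V\times W$ vanishing on $\mc G$. Here $c$ is the codimension of $\mc G$. By Nakayama's lemma, $\mc G$ is open in their zero scheme.

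Realize $T_U$ as a subbundle of $\mcO_U^r$. We may include the components of the $n$ frame vectors among the coordinates of $V$. Then $\mc G$ lies in an open subset of $V\times W$ of the form $(\A^r\setminus0)^n\times V_1$. Its quotient by $\T$ is the total space of a sum of line bundles on $(\PP^{r-1})^n$, which is open in a smooth projective toric variety $X$. The $f_i$ define divisors on this quotient, and $\mc F$ is open, of codimension $c$, in the intersection of their closures in $X$. Theorems \ref{thm:dom} and \ref{thm:charp} now give a map $\beta$ from $H^{n+2d}_c(\mc F)$ to a quasi-pure module of weight $n+2d$. It is part of a multiplicative map that is injective on the line $H^{2n+4d}_c(\mc F)$. So $\ker\beta$ lies in the radical of the cup product pairing on $H_c^{n+2d}(\mc F)$.

Next consider the sign-isotypic parts for the action of $S_n$ permuting the lines. Let $E$ be a vector bundle of rank $j<n$ on any variety. By the projective bundle formula, the compactly supported cohomology of the $n$-th fiber power of $\PP(E)$ has no sign part. Stratify this fiber power by the dimension $j'$ of the span of the $n$ lines. The $j'$-th stratum is the variety of spanning $n$-tuples in the tautological bundle on the Grassmannian $\mathrm{Gr}(j',E)$. By induction on $j$, none of these strata has a sign part in $H^*_c$. As $\mc P\setminus\mc F$ is a union of such strata, we get
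\[
H^{n+2d}_c(\mc F)^{\mathrm{sgn}}\cong H^{n+2d}_c(\mc P)^{\mathrm{sgn}}=H^n_c(U)\cdot\Delta,\qquad\Delta=\prod_{i<j}(h_i-h_j),
\]
where the $h_i$ are the relative hyperplane classes. This defines a map $\theta\colon H^n_c(U)(-d)\to H^{n+2d}_c(\mc F)$. The pushforward of $\Delta^2$ to $U$ is its coefficient of $\prod h_i^{n-1}$, namely $(-1)^dn!$. So $\theta$ multiplies the cup product pairing by a nonzero constant. Hence $\ker(\beta\theta)$ lies in the radical of the pairing on $H^n_c(U)$. By Poincar\'e duality, this radical is the kernel of $H^n_c(U)\to H^n(U)$. Twisting $\beta\theta$ by $d$ gives the required map.
\end{proof}

\subsection{A bound on the defect}
By the weight spectral sequence \cite{Mok,BGV}, the cohomology of a compact motive, and each of its subquotients $P$, is a direct sum of $\varphi$-modules $P_w$ that are pure of integer weights $w$. Such a $P$ is quasi-pure of weight $n$ exactly when all the maps $N^j\colon P_{n+j}\to P_{n-j}$ are bijective. Put
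\[
\df_n(P)=\sum_{j\ge1}\dim\ker(N^j\colon P_{n+j}\to P_{n-j})\le\dim P.
\]
This number is additive in direct sums. For an exact sequence $0\to P'\to P\to P''\to0$, the snake lemma gives
\begin{equation}\label{eq:def}
\df_n(P')\le\df_n(P)\le\df_n(P')+\df_n(P''),\qquad\df_n(P'')\le\df_n(P)+\dim P'.
\end{equation}
We write $b(D)=\sum_ib_i(D)$ for the total Betti number.

\begin{cor}\label{cor:def}
If $Y$ is smooth projective of pure dimension $n\ge1$ over $C$, and $D\subset Y$ is a smooth ample divisor, then $\df_n(H^n_\HK(Y))\le2b(D)$.
\end{cor}
\begin{proof}
We may assume $Y$ connected. Put $U=Y\setminus D$. The map $H^n_c(U)\to H^n(Y)$ has kernel of dimension at most $b_{n-1}(D)$ and cokernel of dimension at most $b_n(D)$. The kernel of $H^n(Y)\to H^n(U)$ has dimension at most $b_{n-2}(D)$. By Proposition \ref{prop:affine} and \eqref{eq:def}, we have $\df_n(H^n_c(U))\le b_{n-1}(D)+b_{n-2}(D)$. Using \eqref{eq:def} again,
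\[
\df_n(H^n(Y))\le\df_n(H^n_c(U))+b_{n-1}(D)+b_n(D)\le2b(D).\qedhere
\]
\end{proof}

\subsection{Towers of isogenies}
We now use the fact that a polarization becomes divisible by $m^2$ under $[m]$, as in Pardini's covering argument \cite{Par}. The notation $Y_m$ and $H^i_\HK(Y,\chi)$ is that of the introduction.

\begin{thm}\label{thm:twist}
Let $Y$ be a smooth connected projective variety over $C$ with a finite morphism $a\colon Y\to A$ to an abelian variety of dimension $g$. There is a constant $\kappa$ such that, for every $m\ge1$, and for all but at most $\kappa m^{2g-2}$ characters $\chi$ of $A[m]$, the module $H^i_\HK(Y,\chi)$ is quasi-pure of weight $i$ for all $i$.
\end{thm}
\begin{proof}
We may assume $n=\dim Y\ge1$. Let $q\colon Y_m\to Y$ and $a_m\colon Y_m\to A$ be the projections, so that $a\circ q=[m]\circ a_m$. Fix a very ample line bundle $H$ on $A$. Then $a_m^*H$ is ample and globally generated, and its class is $q^*\eta$, where $\eta=m^{-2}c_1(a^*H)$.

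Let $D^{(j)}\subset Y_m$ be the intersection of $j$ general members of $|a_m^*H|$. It is smooth of dimension $n-j$. Since $q$ is \'etale of degree $m^{2g}$, its topological Euler characteristic is
\[
e(D^{(j)})=m^{2g}\int_Yc(T_Y)\Big(\frac{\eta}{1+\eta}\Big)^j=O(m^{2g-2j}).
\]
By weak Lefschetz and Poincar\'e duality, the Betti numbers of $D^{(j)}$ outside the middle degree add up to at most $2b(D^{(j+1)})$. Hence $b(D^{(j)})\le|e(D^{(j)})|+4b(D^{(j+1)})$. Descending induction from $D^{(n+1)}=\emptyset$ gives $b(D^{(1)})=O(m^{2g-2})$. With Corollary \ref{cor:def} we obtain
\begin{equation}\label{eq:count}
\sum_{i\ne n}b_i(Y_m)+\df_n(H^n_\HK(Y_m))\le4b(D^{(1)})=O(m^{2g-2}).
\end{equation}

Call $\chi$ \emph{exceptional} if $H^i_\HK(Y,\chi)\ne0$ for some $i\ne n$, or if $\df_n(H^n_\HK(Y,\chi))>0$. A nonzero subspace of $H^i_\HK(Y,\chi)$ that is stable under $\varphi$ and $A[m]$ is a module over $\Q_p^\unr\otimes_{\Q_p}\Q_p(\chi)$. Frobenius permutes the factors of this algebra transitively. So the dimension of the subspace is at least $[\Q_p(\chi):\Q_p]$, which is the number of conjugates of $\chi$. This applies in particular to the kernels occurring in $\df_n$. The number of exceptional characters is therefore at most the left side of \eqref{eq:count}.

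Suppose that neither $\chi$ nor $\chi^{-1}$ is exceptional. Then $P=H^n_\HK(Y,\chi)$ is the only group to consider, and the maps $N^j\colon P_{n+j}\to P_{n-j}$ are injective. By Poincar\'e duality their cokernels are dual to the corresponding kernels for $\chi^{-1}$, which vanish. So $P$ is quasi-pure of weight $n$.
\end{proof}

\begin{rmk}
Since $A[m]$ acts freely on $Y_m$, the space $H^n_\HK(Y,\chi)$ has dimension $[\Q_p(\chi):\Q_p]\cdot|e(Y)|$ when $\chi$ is not exceptional. So the modules covered by the theorem are nonzero whenever $e(Y)\ne0$.
\end{rmk}

\begin{rmk}\label{rmk:ell}
We used only that $H^*$ is a monoidal realization of $\RigDA(C)$, with weights and a monodromy operator, which has the usual Betti numbers and satisfies Theorem \ref{thm:charp}. For $\ell\ne p$, the $\ell$-adic realization \cite{BV,BGV} has these properties, the last one by Deligne's theorem \cite{Del} in the form used in \cite[\S9]{Sch}. The same arguments thus give the $\ell$-adic versions of Theorems \ref{introA} and \ref{introB}.
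\end{rmk}

\end{document}
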